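\documentclass[aps,twocolumn,prl]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Hidden NMR lines and optimal nuclear spin coherence in the dark state of NV centers in diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Single shot NMR traced the dark state of the nitrogen-vacancy (NV) center to the neutral charge state NV$^0$, but found only half of the expected lines and a nuclear $T_2$ of 6~$\mu$s.
Here we show theoretically that the missing lines require no electron spin polarization.
The transverse hyperfine coupling cancels their transition matrix element at $0.63(10)$~T, which is the field of that experiment.
The nuclear lifetimes then yield room temperature relaxation times of the NV$^0$ electron spin (3--5~$\mu$s longitudinal, about 5~ns transverse).
For this relaxation model we find the exact minimum of the nuclear dephasing rate over all microwave waveforms of bounded amplitude, and prove that a constant drive attains it.
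For $^{14}$N we predict $T_2\approx0.13$~ms at an electron Rabi frequency of 0.5~GHz and $T_2\approx0.5$~ms at 1~GHz.
\end{abstract}

\maketitle

Nuclear spins at the NV center in diamond can store quantum information at room temperature and can be read out in a single shot \cite{Neumann,Maurer}.
Both functions rely on the negative charge state NV$^-$.
Laser light, however, also converts the center into NV$^0$ \cite{Waldherr,Aslam}, and a stored superposition then has to survive the coupling to a different electron spin.

Waldherr \textit{et al.} \cite{Waldherr} found that 30\% of the population is in this dark state under green illumination.
They drove its nitrogen nuclear spin at $B=0.6$~T and obtained $T_1\approx90$~ms and $T_2\approx6$~$\mu$s.
Lines of only one electron spin projection were visible, and the others emerged below 0.4~T.
This was tentatively ascribed to a nearly complete electron polarization of unknown origin, and the short $T_2$ to the dynamic Jahn-Teller effect.
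Since then the spin-orbit structure and the relaxation of NV$^0$ have been measured at cryogenic temperatures \cite{Barson,Baier}.
Chambard \textit{et al.} \cite{Chambard} have observed all four $^{14}$N lines at 49~mT and extracted the transverse hyperfine constant.
Longer room temperature storage has been achieved by leaving NV$^0$, either through rapid optical cycling \cite{Maurer} or by gating the center into NV$^+$ \cite{Pfender}.
To our knowledge the missing lines have remained unexplained, and the 6~$\mu$s coherence time in NV$^0$ itself has not been improved.

In this letter we account for the missing lines and their field dependence without a fit parameter, and deduce the electron relaxation rates from the nuclear ones.
We then determine how far microwave control can extend $T_2$, with upper and lower bounds that have the same decay rate.
The work is theoretical, and all measured values are taken from the literature.

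We describe the orbitally averaged ground state of NV$^0$ by a spin $S=1/2$ in a field along the NV axis $z$ ($\hbar=1$),
\begin{align}
H={}&\omega_eS_z+\omega_nI_z+QI_z^2+A_\parallel S_zI_z\nonumber\\
&+A_\perp(S_xI_x+S_yI_y).\label{H}
\end{align}
Here $\omega_e=\gamma_eB$ and $\omega_n=\gamma_nB$, with $\gamma_e/2\pi=28.025$~GHz/T and $|\gamma_n|/2\pi=3.077$~MHz/T for $^{14}$N or $4.316$~MHz/T for $^{15}$N.
The measured couplings are $|A_\parallel|/2\pi=6.06$~MHz for $^{14}$N and $8.484$~MHz for $^{15}$N \cite{Waldherr}, and $|A_\perp|/2\pi=3.9(6)$~MHz for $^{14}$N \cite{Chambard}.
Scaling with $\gamma_n$ gives $|A_\perp|/2\pi=5.5(8)$~MHz for $^{15}$N.
We assume Markovian electron relaxation,
\begin{align}
\dot\rho={}&-i[H,\rho]+\Gamma_\phi\left(2S_z\rho S_z-\rho/2\right)\nonumber\\
&+w\left(S_+\rho S_-+S_-\rho S_+-\rho\right),\label{L}
\end{align}
so that the longitudinal and transverse rates are $\Gamma_1=2w$ and $\Gamma_2=\Gamma_\phi+w$.
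The thermal polarization of 0.14\% is neglected.
Equations (\ref{H}) and (\ref{L}) define the model used throughout.

We first consider the line strengths.
A radio frequency (rf) field $b(t)$ along $x$ couples to $\gamma_eS_x+\gamma_nI_x$.
Since its frequency is far below $\omega_e$, an electron with projection $m=\pm1/2$ follows the tilted total field and acquires $\langle S_x\rangle=mb(t)/B$.
Inserting this into eq.~(\ref{H}) gives the nuclear Hamiltonian
\begin{equation}
H_m=(\omega_n+mA_\parallel)I_z+QI_z^2+b(t)\Big(\gamma_n+\frac{mA_\perp}{B}\Big)I_x.\label{Hm}
\end{equation}
Corrections are of the order of the nuclear frequencies or $\Gamma_2$ divided by $\omega_e$, well below 1\% at 0.6~T.
The last bracket is the familiar hyperfine enhancement of double resonance spectroscopy \cite{AbragamBleaney}, which has also been measured in NV$^-$ \cite{Chen,Pfender}.
For one sign of $m$ it vanishes at
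\begin{equation}
B_*=\frac{|A_\perp|}{2|\gamma_n|}=0.63(10)~\mathrm{T}.\label{Bstar}
\end{equation}
The ratio $A_\perp/\gamma_n$ is a property of the electrons.
Hence both $^{14}$N lines and the $^{15}$N line of that projection disappear at the same field, as observed \cite{Waldherr}.
If $A_\perp$ and $A_\parallel$ have equal signs, the hidden projection is the one whose hyperfine field opposes $B$.

For $^{15}$N the zero can be located exactly.
With the electron written first, the eigenstates of $H$ are $|{\uparrow\uparrow}\rangle$, $|{\downarrow\downarrow}\rangle$ and
\begin{align*}
|+\rangle&=\cos\varphi\,|{\uparrow\downarrow}\rangle+\sin\varphi\,|{\downarrow\uparrow}\rangle,\\
|-\rangle&=\cos\varphi\,|{\downarrow\uparrow}\rangle-\sin\varphi\,|{\uparrow\downarrow}\rangle,
\end{align*}
where $\tan2\varphi=A_\perp/(\omega_e-\omega_n)$.
The transitions $|{\uparrow\uparrow}\rangle\leftrightarrow|+\rangle$ and $|{\downarrow\downarrow}\rangle\leftrightarrow|-\rangle$ have matrix elements $(\gamma_n\cos\varphi\pm\gamma_e\sin\varphi)/2$.
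One of them is zero for $|\tan\varphi|=|\gamma_n|/\gamma_e$, that is, at $B=B_*(1+\gamma_n/\gamma_e)$.

Unsaturated line intensities are proportional to the squared matrix elements.
For equal populations the ratio of the weak to the strong line is therefore
\begin{equation}
R(B)=\left(\frac{B-B_*}{B+B_*}\right)^2.\label{R}
\end{equation}
At 0.6~T this is below 0.01 over the whole error range of $B_*$.
It reaches 0.05 at 0.4~T, where the lines were seen to emerge \cite{Waldherr}, and 0.7 at 49~mT, where both projections are observed \cite{Chambard}.
Because $R(B)=R(B_*^2/B)$, we predict that the hidden lines return above about 1~T.

The second indication of polarization in Ref.~\cite{Waldherr} was that the visible line appeared to contain the entire dark state population.
This follows from electron spin flips.
Let the rf be resonant for one projection, with Rabi frequency $\Omega_n$, and let $p$ be the initial population of that projection.
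Denote by $z_1$ and $z_2$ the population weighted nuclear polarizations of the resonant and the other projection, and by $y_1$ the driven coherence.
The other projection is detuned by several MHz, much more than $w$ and $\Omega_n$, so its coherence averages out.
Equations (\ref{L}) and (\ref{Hm}) then give
\begin{align*}
\dot y_1&=\Omega_nz_1-wy_1,\\
\dot z_1&=-\Omega_ny_1-w(z_1-z_2),\qquad \dot z_2=w(z_1-z_2),
\end{align*}
with $(y_1,z_1,z_2)=(0,p,1-p)$ at $t=0$.
The matrix of this system is $M-w$, where $M^3=-\nu^2M$ and $\nu^2=\Omega_n^2-w^2$.
Thus $e^{Mt}=1+M\sin(\nu t)/\nu+M^2(1-\cos\nu t)/\nu^2$.
Applied to the initial vector, $M$ contributes $w$ to $z_1+z_2$ and $M^2$ contributes $w^2-p\Omega_n^2$.
The nuclear flip probability $P=(1-z_1-z_2)/2$ becomes
\begin{equation}
P=\frac12-\frac{e^{-wt}}{2}\left[(c+ws)^2-(2p-1)\Omega_n^2s^2\right],\label{P}
\end{equation}
with $c=\cos(\nu t/2)$ and $s=\sin(\nu t/2)/\nu$.
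For $\Omega_n<w$ the functions become hyperbolic, with $|\nu|<w$.

For every $p$ and every $\Omega_n>0$, $P$ tends to $1/2$.
This is the saturation level reported in Ref.~\cite{Waldherr}.
A single saturated line therefore counts the dark population of \emph{both} projections.
The charge state populations deduced from it remain valid, but they do not imply electron polarization.
Equation~(\ref{P}) also provides a test, since $P$ can overshoot $1/2$ only if $p>1/2$.

Next we turn to the lifetimes.
The coherence $y_1$ decays at the rate $w$, which gives a Lorentzian line of full width $w/\pi$ and the known relation $T_2=1/w=2/\Gamma_1$ \cite{Cohen}.
The reported width of 33~kHz and $T_2\approx6$~$\mu$s correspond to $w=(1.0\text{--}1.7)\times10^5$~s$^{-1}$, or $1/\Gamma_1=3$--5~$\mu$s.
Any optically prepared electron polarization is lost within this time.

The nuclear $T_1$ is set by scalar relaxation \cite{Abragam}.
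The states $|{\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow}\rangle$ are coupled by $A_\perp/2$ and detuned by approximately $\omega_e$, and their coherence decays at $\Gamma_2$.
Eliminating this coherence gives $d\langle I_z\rangle/dt=(\langle S_z\rangle-\langle I_z\rangle)/T_1$ with
\begin{equation}
\frac1{T_1}=\frac{A_\perp^2}{2}\,\frac{\Gamma_2}{\omega_e^2+\Gamma_2^2}\approx\frac{A_\perp^2\Gamma_2}{2\omega_e^2},\label{T1}
\end{equation}
and $\langle S_z\rangle\approx0$ because $wT_1\gg1$.
The value $T_1=90$~ms is reported together with the $^{15}$N data.
For this isotope it gives
\begin{equation}
\Gamma_2\approx2.1\times10^8~\mathrm{s}^{-1}.\label{G2}
\end{equation}
The $^{14}$N constant would double this rate, and additional channels of nuclear relaxation would lower it.
The uncertainty from $A_\perp$ alone is at least 30\%, because $A_\perp$ derives from line shifts of a few kHz.

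This rate has a natural origin.
The ground state has a spin-orbit coupling $2\lambda LS_z$ with $L=\pm1$ and $\lambda/2\pi=4.9(4)$~GHz \cite{Baier}.
Phonons randomize $L$ with a correlation time $\tau$, as in the excited state of NV$^-$ \cite{Rogers}, and motional narrowing leaves $\Gamma_\phi=4\lambda^2\tau$.
Equation~(\ref{G2}) requires $\tau\approx55$~fs.
The Orbach law measured below 12~K, with a prefactor of about $10^{13}$~s$^{-1}$ and an activation energy of 12~meV \cite{Baier}, extrapolates to 160~fs at room temperature.
Such a long extrapolation is only an order of magnitude check, but it uses no nuclear data.
With $\tau$ this short, a direct orbital coupling $a_LLI_z$ would need $a_L/2\pi\approx200$~MHz to produce the observed dephasing at the rate $a_L^2\tau$.
This supports our assignment of $T_2$ to electron spin flips.
The cause of the flips is left open.
A field tilted by $\theta$ contributes $\frac12\Gamma_\phi\sin^2\theta$ to $w$, which would explain all of it for $\theta\approx2^\circ$.

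Since the dephasing comes from the electron spin, it can be reduced by driving that spin.
Continuous decoupling was analyzed for slowly relaxing electrons by Cohen \textit{et al.} \cite{Cohen} and suggested for cryogenic NV$^0$ by Baier \textit{et al.} \cite{Baier}.
At room temperature the situation is less favorable, because $\Gamma_2\gg|A_\parallel|$ and any rotation exposes the electron to fast dephasing.
It is also not obvious which waveform is best.
Modulated drives outperform a constant one for inhomogeneously broadened spin baths \cite{Joos}, and known limits on decoupling concern pulses applied to the protected spin \cite{Uhrig,Khodjasteh}.
We now solve this optimization, in the spirit of the bounds on coherence transfer under relaxation of Khaneja \textit{et al.} \cite{Khaneja}.

In the rotating frames of both spins the Hamiltonian is $\mathbf\Omega(t)\cdot\mathbf S+A_\parallel S_zI_z$.
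We use the rotating wave approximation and omit the flip-flop terms, which add a rate of order $1/T_1$.
The control is arbitrary except for the peak amplitude,
\begin{equation}
\Omega_x(t)^2+\Omega_y(t)^2\le\Omega^2.\label{amp}
\end{equation}
In particular the detuning $\Omega_z(t)$ is unrestricted.
A $^{14}$N transition with $\Delta m_I=1$ has the same form after a constant shift of $\Omega_z$.
The nuclear off-diagonal block $X$ of $\rho$ is an operator on the electron.
The hyperfine term contributes $-\frac i2A_\parallel\{S_z,X\}$ to $\dot X$, and the drive and the relaxation act on $X$ as on an electron density matrix.
With $X=(x+i\mathbf v\cdot\boldsymbol\sigma)/2$ and $a=A_\parallel/2$ we obtain the real equations
\begin{align}
\dot x&=av_z,\nonumber\\
\dot{\mathbf v}&=\mathbf\Omega\times\mathbf v-ax\,\mathbf e_z-\Gamma_2\mathbf v_\perp-\Gamma_1v_z\mathbf e_z.\label{eom}
\end{align}
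Here $x=\mathrm{Tr}\,X$ is the nuclear coherence.
For an unpolarized electron we normalize to $x(0)=1$ and $\mathbf v(0)=0$.
Reversing $\mathbf v$ changes the sign of $a$, so we take $a>0$.
Without drive $\ddot x+\Gamma_1\dot x+a^2x=0$, which reproduces $T_2=2/\Gamma_1$ for $a>w$.

Our main result is the following.
\textit{Let $\Omega>0$, and let $\kappa$ with $0<\kappa\le\Gamma_1/3$ satisfy}
\begin{equation}
\Omega^2=(\Gamma_2-\kappa)\left(\frac{a^2}{\kappa}-\Gamma_1+\kappa\right).\label{kappa}
\end{equation}
\textit{Set $\eta=\kappa/a$ and $\epsilon^2=2(\eta^2+a^2/\Omega^2)$. Then, for every waveform obeying eq.~(\ref{amp}) and all $t\ge0$,}
\begin{equation}
|x(t)|\le\sqrt{\frac{1+2\eta^2}{1-2\eta^2}}\;e^{-\kappa t}.\label{upper}
\end{equation}
\textit{If $\epsilon<1$, the constant resonant drive $\mathbf\Omega=\Omega\,\mathbf e_x$ gives}
\begin{equation}
x(t)\ge(1-\epsilon)\,e^{-\kappa t}.\label{lower}
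\end{equation}
The longest attainable coherence time is thus exactly $T_2=1/\kappa$.
A solution $\kappa$ exists for all sufficiently large $\Omega$, because the right side of eq.~(\ref{kappa}) diverges as $\kappa\to0$.

To prove this, let $G=\Gamma_2-\kappa$, which is positive because $\Gamma_2\ge\Gamma_1/2$.
Equation~(\ref{kappa}) then implies $a^2>\kappa(\Gamma_1-\kappa)\ge2\kappa^2$, so that $2\eta^2<1$.
Write $z=v_z$, $u=|\mathbf v_\perp|$ and $g=(\mathbf\Omega\times\mathbf v)_z$.
Equation~(\ref{amp}) gives $|g|\le\Omega u$.
Since $\mathbf v\cdot(\mathbf\Omega\times\mathbf v)=0$, eq.~(\ref{eom}) yields
\begin{equation*}
\dot z=g-ax-\Gamma_1z,\qquad \tfrac12\tfrac{d}{dt}u^2=-zg-\Gamma_2u^2.
\end{equation*}
Consider the positive quadratic form
\begin{align}
V&=(1+2\eta^2)x^2+4\eta xz+z^2+u^2\nonumber\\
&=(1-2\eta^2)x^2+(z+2\eta x)^2+u^2.\label{V}
\end{align}
On differentiating, the terms $zg$ cancel.
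With $a\eta=\kappa$ we find
\begin{align*}
\tfrac12\dot V+\kappa V={}&-(\Gamma_1-3\kappa)(z+\eta x)^2+2\eta xg-Gu^2\\
&-\left[\kappa-\eta^2(\Gamma_1-\kappa)\right]x^2.
\end{align*}
By eq.~(\ref{kappa}) the square bracket equals $\eta^2\Omega^2/G$.
Using $xg\le\Omega|x|u$ and completing the square, we arrive at
\begin{align*}
\tfrac12\dot V+\kappa V\le{}&-(\Gamma_1-3\kappa)(z+\eta x)^2\\
&-(Gu-\eta\Omega|x|)^2/G\;\le\;0.
\end{align*}
Hence $V(t)\le(1+2\eta^2)e^{-2\kappa t}$ for every control.
Together with $V\ge(1-2\eta^2)x^2$ this proves eq.~(\ref{upper}).

For the constant drive $v_x$ remains zero, $g=\Omega v_y$ and $\dot v_y=-\Omega z-\Gamma_2v_y$.
Let $\beta=\eta\Omega/G$ and $K=x+\eta z+\beta v_y$.
Then
\begin{equation*}
\dot K=-\kappa x+(a-\eta\Gamma_1-\beta\Omega)z+(\eta\Omega-\beta\Gamma_2)v_y.
\end{equation*}
The first bracket is $-\kappa\eta$ by eq.~(\ref{kappa}), and the second is $-\kappa\beta$.
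Therefore $K=e^{-\kappa t}$, or equivalently
\begin{equation*}
(1-2\eta^2)x=e^{-\kappa t}-\eta(z+2\eta x)-\beta v_y.
\end{equation*}
Equation~(\ref{kappa}) also gives $\Omega^2\le Ga^2/\kappa$, that is, $\beta\le a/\Omega$.
By the Cauchy-Schwarz inequality and eq.~(\ref{V}), the last two terms together have magnitude at most $\sqrt{(\eta^2+\beta^2)V}\le\epsilon e^{-\kappa t}$.
This proves eq.~(\ref{lower}).

The upper bound also limits nuclear spin echoes.
An ideal nuclear $\pi$-pulse maps $X$ to $X^\dagger$ and thus reverses $\mathbf v$.
This changes $V$ by at most $4\eta(x^2+z^2)$, while $V\ge(1-2\eta)(x^2+z^2)$.
For $\eta<1/2$, each pulse therefore raises $V$ by at most a factor $(1+2\eta)/(1-2\eta)$.
To first order in $\eta$, $f$ pulses per unit time leave a decay rate of at least $\kappa(1-2f/a)$.
For nitrogen and $f=10^5$~s$^{-1}$ the possible gain is about 1\%.

\begin{table}
\caption{\label{tab}Predicted optimal nuclear $T_2$ in NV$^0$ at room temperature, in $\mu$s, from eqs.~(\ref{G2}) and (\ref{kappa}). The measured value without drive is 6~$\mu$s \cite{Waldherr}. The entries scale as $1/\Gamma_2$. For all of them the bounds (\ref{upper}) and (\ref{lower}) agree to about 2\% or better.}
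\begin{ruledtabular}
\begin{tabular}{lccc}
$\Omega/2\pi$ & 0.3~GHz & 0.5~GHz & 1~GHz\\ \hline
$^{15}$N, $B\parallel z$ & 24 & 66 & 260\\
$^{14}$N, $B\parallel z$ & 47 & 130 & 520\\
$^{15}$N, $B\perp z$ & 120 & 320 & 1300\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply these results to NV$^0$.
For strong driving, eq.~(\ref{kappa}) reduces to $\kappa=a^2\Gamma_2/\Omega^2$, which does not depend on $w$.
With eq.~(\ref{T1}) the optimum can be expressed through measured quantities,
\begin{equation}
T_2=2\left(\frac{A_\perp}{A_\parallel}\right)^2\left(\frac{\Omega}{\omega_e}\right)^2T_1,\label{T2}
\end{equation}
where $\omega_e$ is the electron frequency at which $T_1$ was measured.
Table~\ref{tab} lists the values.
For $^{14}$N they exceed 6~$\mu$s by a factor of about 20 at 0.5~GHz and about 90 at 1~GHz.
The large amplitude cannot be avoided by pulse shaping.
For $^{15}$N and $w=1.7\times10^5$~s$^{-1}$, $\kappa=\Gamma_1/3$ corresponds to $\Omega/2\pi=0.18$~GHz, so by eq.~(\ref{upper}) no weaker waveform gives a decay time above 9~$\mu$s.
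Weakly coupled nuclei need much less.
A $^{13}$C spin with $A_\parallel/2\pi=100$~kHz in NV$^0$ dephases in about 6~$\mu$s without drive and in about 5~ms at $\Omega/2\pi=50$~MHz.

For $^{15}$N a further gain is possible if the field can be turned perpendicular to the NV axis during storage.
The secular hyperfine constant is then $A_\perp$.
The longitudinal electron rate becomes $\Gamma_2$, and the Larmor precession averages the two transverse rates to $(\Gamma_1+\Gamma_2)/2\approx\Gamma_2/2$.
With these replacements eqs.~(\ref{eom})--(\ref{lower}) hold unchanged, and $\kappa\approx A_\perp^2\Gamma_2/8\Omega^2$.
Equation~(\ref{T1}) then gives $T_2=4(\Omega/\omega_e)^2T_1$ in terms of the lifetime in the aligned field.
This expression contains no hyperfine constant and exceeds 1~ms at 1~GHz.

In summary, an unpolarized, relaxing spin $1/2$ accounts for the missing NMR lines of the dark state, their field dependence, the saturation level and both nuclear lifetimes.
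Within this model, eq.~(\ref{kappa}) is the exact limit of microwave decoupling at a given peak amplitude, and a constant drive reaches it.
The extended coherence times are predictions.
We have used the values quoted in Ref.~\cite{Waldherr} without refitting its traces, and we have not included microwave heating.
Rabi frequencies of several hundred MHz have been reached in short pulses \cite{Fuchs}, but sustaining them is demanding, so $^{13}$C is the easier first target.
The nitrogen values also stay below the 25~ms measured in NV$^+$ \cite{Pfender}, which requires gate electrodes and a nearby surface.
Three measurements with the existing single shot technique would test the model.
The hidden lines should return above 1~T, the nuclear $T_1$ should scale as $B^2$, and a microwave sweep near $\gamma_eB$ should affect the nuclear coherence over a resonance of intrinsic width $\Gamma_2/\pi\approx70$~MHz.
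The last of these would detect the electron spin resonance of the NV$^0$ ground state at room temperature.

\end{document}
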